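\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Nat}{\mathbb N}

\begin{document}

\title[The semialgebraic Calder\'on-Zygmund theorem]
{A short proof of the semialgebraic Calder\'on-Zygmund theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14P20. Secondary 14P10, 41A30}
\keywords{Semialgebraic set, Nash function, regularized distance,
Weierstrass approximation}

\begin{abstract}
We give an elementary proof of the theorem of Kocel-Cynk, Paw{\l}ucki and
Valette that the distance from a closed semialgebraic set $W\subset\Real^n$ is
equivalent to a Nash function $f$ on $\Real^n\setminus W$ satisfying
$|D^\alpha f(x)|\leq B_\alpha d(x,W)^{1-|\alpha|}$ up to any prescribed order.
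The proof needs neither stratifications nor the Efroymson-Shiota approximation
theorem, and it gives one function $f$ for all orders at once. Two
applications follow.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Calder\'on and Zygmund (cf. \cite{CZ} and
\cite[Chapter VI]{St}), the distance $d(x,W)$ from a closed set
$W\subset\Real^n$ agrees, up to a bounded factor, with a
$\mathcal C^\infty$-function on $\Real^n\setminus W$ whose derivatives of each
order $k$ are $O(d(x,W)^{1-k})$. The usual constructions involve an infinite
sum or an integral, so they do not preserve semialgebraicity.

Kocel-Cynk, Paw{\l}ucki and Valette \cite[Theorem 1.1]{KPV} showed that, when
$W$ is semialgebraic and the estimates are required up to a given order $p$,
the function can be chosen Nash (i.e. semialgebraic and $\mathcal C^\infty$).
The purpose of this paper is to give a short proof of their theorem, in the
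following form, where the function no longer depends on $p$.

\begin{thm}\label{main}
Let $W$ be a non-empty closed semialgebraic subset of $\Real^n$. There exist a
Nash function $f:\Real^n\setminus W\longrightarrow(0,\infty)$ and positive
constants $B_\alpha$ such that, for each $x\in\Real^n\setminus W$,
\begin{equation}\label{equiv}
\tfrac14\,d(x,W)\leq f(x)\leq 2\,d(x,W)
\end{equation}
and
\begin{equation}\label{deriv}
|D^\alpha f(x)|\leq B_\alpha\,d(x,W)^{1-|\alpha|},
\quad\text{for each $\alpha\in\Nat^n$}.
\end{equation}
\end{thm}

(The assumption $W\neq\emptyset$, implicit in \cite{KPV}, only makes the
distance finite.) To describe the method we need a definition. We write
$\partial_i$ for the $i$-th partial derivative.

\begin{defn}
Let $r$ be a positive Nash function on an open semialgebraic set
$\varOmega\subset\Real^m$. A function $u:\varOmega\longrightarrow\Real$ is
\emph{$r$-regular} if it is Nash and $r^{|\alpha|}D^\alpha u$ is bounded for
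each $\alpha\in\Nat^m$, including $\alpha=0$. We call $r$ a \emph{scale} if
$\partial_1r,\dots,\partial_mr$ are $r$-regular; i.e. if there are constants
$C_\alpha$ such that $|D^\alpha r|\leq C_\alpha r^{1-|\alpha|}$ for each
$\alpha\in\Nat^m$.
\end{defn}

Thus Theorem \ref{main} asks for a scale equivalent to $d(\cdot,W)$. We will
obtain it from the following approximation theorem.

\begin{thm}\label{approx}
Let $r$ be a scale on $\varOmega\subset\Real^m$ and let
$h:\varOmega\longrightarrow\Real$ be a bounded semialgebraic function. Assume
that there are $c,L>0$ such that, whenever $z\in\varOmega$, $v\in\Real^m$ and
$|v|<c$,
\begin{equation}\label{lip}
z+r(z)v\in\varOmega\quad\text{and}\quad|h(z+r(z)v)-h(z)|\leq L|v|.
\end{equation}
Then, for any $\varepsilon>0$, there exists an $r$-regular function $u$ such
that $|u-h|\leq\varepsilon$ on $\varOmega$.
\end{thm}

The reason is that the polynomials describing $h$, once centered at $z$,
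rescaled by $r(z)$ and normalized, range over a compact set and determine $h(z)$
up to a small error. On that compact set the Weierstrass theorem applies. To
deduce Theorem \ref{main}, we take the obvious scale $r(x,t)=t$ on the
half-space $\Real^n\times(0,\infty)$ and approximate $t/(t+d(x,W))$. The graph
of $f$ is a level set of a finite average of dilates of the approximation.

The only earlier proof known to us is that of \cite{KPV}. It starts from the
$\Lambda_p$-regular stratifications of Kurdyka and Paw{\l}ucki \cite{KP}, builds
a partition of unity by induction on dimension, and glues local approximations
constructed by a second induction over the strata. The resulting
$\mathcal C^p$-function is then made Nash by the approximation theorem of
Efroymson \cite{Ef} and Shiota \cite{Sh}. The related later papers \cite{KPV2}
and \cite{NVV} also work with stratifications.

Here the only result needed from semialgebraic geometry is the
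Tarski-Seidenberg theorem: a set defined from semialgebraic sets by a
first-order formula is semialgebraic (cf. \cite[Section 2.2]{BCR}). It shows
that $d(\cdot,W)$ is semialgebraic, and that algebraic operations, composition
and differentiation preserve Nash functions.

Two of our devices are borrowed. Normalized translates and dilates of a
polynomial are a standard tool in H\"ormander's theory of operators with
constant coefficients (cf. \cite[Chapter X]{Ho}). The idea of smoothing at every
scale $t$ and then solving an implicit equation for $t$ is taken from
Lieberman's construction of a regularized distance \cite{Li}, where the
smoothing is a convolution.

\section{$r$-regular functions}

In this section $r$ is a positive Nash function on an open semialgebraic set
$\varOmega\subset\Real^m$. All algebras are real and contain the constants.

\begin{lem}\label{leibniz}
If $r$ is a scale, then the $r$-regular functions form an algebra which is
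stable under the operators $r\partial_1,\dots,r\partial_m$.
\end{lem}

\begin{proof}
Let $u$ and $w$ be $r$-regular. By the Leibniz formula, $D^\alpha(uw)$ and
$D^\alpha(r\partial_iu)$ are linear combinations of the products
$D^\beta u\,D^{\alpha-\beta}w$ and $D^\beta r\,D^{\alpha-\beta}\partial_iu$,
respectively. Each of these is $O(r^{-|\alpha|})$.
\end{proof}

The next lemma reduces the estimates of all orders to a computation of first
derivatives.

\begin{lem}\label{crit}
Let $\mathcal A$ be the algebra generated by a family $\mathcal F$ of bounded
Nash functions on $\varOmega$. Assume that $\partial_ir\in\mathcal A$ and
$r\partial_iu\in\mathcal A$, for each $i$ and each $u\in\mathcal F$. Then all
elements of $\mathcal A$ are $r$-regular. In particular, $r$ is a scale.
\end{lem}

\begin{proof}
Being a derivation, $r\partial_i$ maps $\mathcal A$ into $\mathcal A$. If
$u\in\mathcal A$, the identity
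$$
r^{|\alpha|+1}\partial_iD^\alpha u
=r\partial_i\big(r^{|\alpha|}D^\alpha u\big)
-|\alpha|\,(\partial_ir)\,r^{|\alpha|}D^\alpha u
$$
shows, by induction on $|\alpha|$, that $r^{|\alpha|}D^\alpha u\in\mathcal A$
for each $\alpha$. All elements of $\mathcal A$ are bounded and Nash.
\end{proof}

Let $V_k$ be the space of real polynomials on $\Real^m$ of degree $\leq k$, with
the scalar product for which the monomials are orthonormal, and let $S_k$ be its
unit sphere. For $P\in V_k\setminus\{0\}$ and $z\in\varOmega$, put
$$
P_z(v):=P(z+r(z)v).
$$
Since $r(z)>0$, we have $P_z\in V_k\setminus\{0\}$, so we can define
$$
\varphi_P:\varOmega\ni z\longmapsto P_z/\|P_z\|\in S_k.
$$

\begin{lem}\label{poly}
If $r$ is a scale, then the components of $\varphi_P$ are $r$-regular.
\end{lem}

\begin{proof}
By Taylor's formula, the coefficient vector $a=(a_\beta)_{|\beta|\leq k}$ of
$P_z$ is given by $a_\beta=r^{|\beta|}D^\beta P/\beta!$. Hence the components of
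$\varphi:=\varphi_P=a/\|a\|$ are bounded Nash functions. We have
$$
r\partial_ia_\beta=|\beta|\,(\partial_ir)\,a_\beta+(\beta_i+1)\,a_{\beta+e_i},
$$
where $e_i$ is the $i$-th unit multi-index and $a_{\beta+e_i}=0$ if $|\beta|=k$.
Thus $r\partial_ia=M_ia$, where $M_i$ is a matrix with $r$-regular entries, and
consequently
$$
r\partial_i\varphi=M_i\varphi-\langle M_i\varphi,\varphi\rangle\,\varphi.
$$
By this formula and Lemma \ref{leibniz}, Lemma \ref{crit} applies to the family
consisting of the components of $\varphi$ and all $r$-regular functions.
\end{proof}

\section{Proof of Theorem \ref{approx}}

Put $\delta:=\varepsilon/4$. Since $h$ is bounded, $\varOmega$ is the union of
finitely many of the semialgebraic sets
$\{j\delta\leq h<(j+1)\delta\}$, where $j\in\mathbb Z$. Let $P_1,\dots,P_s$ be
non-zero polynomials such that each of these sets is a Boolean combination of
conditions on their signs. Then, for $y,y'\in\varOmega$,
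\begin{equation}\label{signs}
\text{$\operatorname{sign}P_l(y)=\operatorname{sign}P_l(y')$ for all $l$}
\quad\Longrightarrow\quad|h(y)-h(y')|<\delta.
\end{equation}
Take $k$ such that all $P_l$ belong to $V_k$, and consider the mapping
$$
\varPhi:=(\varphi_{P_1},\dots,\varphi_{P_s}):\varOmega\longrightarrow K:=(S_k)^s.
$$

We claim that each $q=(q_1,\dots,q_s)\in K$ has an open neighborhood $O$ in $K$
such that
\begin{equation}\label{osc}
|h(z)-h(z')|\leq3\delta,\quad\text{for all $z,z'\in\varPhi^{-1}(O)$}.
\end{equation}
Indeed, the polynomial $q_1\cdots q_s$ is non-zero, so it does not vanish at some
point $v$ with $|v|<\min\{c,\delta/L\}$. Put
$$
O:=\{q'\in K:\ q'_l(v)\,q_l(v)>0\ \text{for all $l$}\}.
$$
Let $z,z'\in\varPhi^{-1}(O)$, and put $y:=z+r(z)v$ and $y':=z'+r(z')v$. By
\eqref{lip}, these points lie in $\varOmega$, and
$$
|h(y)-h(z)|\leq\delta,\qquad|h(y')-h(z')|\leq\delta.
$$
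The number $P_l(y)$ is a positive multiple of the value at $v$ of the polynomial
$\varphi_{P_l}(z)$, so it has the sign of $q_l(v)$. The same is true of
$P_l(y')$. Hence \eqref{signs} applies, and \eqref{osc} follows.

Since $K$ is compact, it is covered by finitely many such neighborhoods $O_j$.
Let $\{\chi_j\}$ be a continuous partition of unity on $K$ subordinate to this
covering. Let $h_j$ be any value taken by $h$ on $\varPhi^{-1}(O_j)$, or $0$ if
this set is empty, and put $\theta:=\sum_jh_j\chi_j$. By \eqref{osc}, for each
$z\in\varOmega$,
$$
|\theta(\varPhi(z))-h(z)|\leq\sum_j\chi_j(\varPhi(z))\,|h_j-h(z)|\leq3\delta.
$$
By the Weierstrass approximation theorem, there is a polynomial $R$ on the
finite-dimensional space $(V_k)^s$ such that $|R-\theta|\leq\delta$ on $K$. The
function $u:=R\circ\varPhi$ is $r$-regular, by Lemmas \ref{poly} and
\ref{leibniz}, and $|u-h|\leq4\delta=\varepsilon$. \qed

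\section{Proof of Theorem \ref{main}}

From now on $d(x):=d(x,W)$; this function is semialgebraic and $1$-Lipschitz. On
the half-space $H:=\{(x,t):x\in\Real^n,\ t>0\}$ the coordinate $t$ is a scale.
Put $T:=t\,\partial/\partial t$ and
$$
h(x,t):=\frac{t}{t+d(x)}\in(0,1].
$$
For any points $z=(x,t)$ and $z'=(x',t')$ of $H$,
$$
|h(z')-h(z)|
=\frac{\big|t'\big(d(x)-d(x')\big)+d(x')(t'-t)\big|}{(t+d(x))(t'+d(x'))}
\leq\frac{|z'-z|}{t},
$$
so \eqref{lip} holds with $c=L=1$. By Theorem \ref{approx}, there is a
$t$-regular function $u$ on $H$ such that $|u-h|\leq\varepsilon:=1/44$.

\medskip
We first average $u$, in order to control the sign of its derivative in $t$. By
Lemma \ref{leibniz}, $T^2u$ is bounded. Fix a positive integer $N$ such that
$|T^2u|\leq N\varepsilon$ on $H$, and put
$$
U(x,t):=\frac1N\sum_{j=0}^{N-1}u(x,2^{j/N}t).
$$
Each summand is $t$-regular, hence so is $U$. Since $h$ is non-decreasing in $t$,
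\begin{equation}\label{values}
h(x,t)-\varepsilon\leq U(x,t)\leq h(x,2t)+\varepsilon.
\end{equation}
For a fixed $(x,t)\in H$, the function $\gamma(\tau):=u(x,2^\tau t)$ satisfies
$\gamma'(\tau)=(\ln2)(Tu)(x,2^\tau t)$ and $|\gamma''|\leq N\varepsilon$.
Comparing $\int_0^1\gamma'$ with its Riemann sum, we get
\begin{equation}\label{slope}
\begin{split}
(\ln2)\,TU(x,t)=\frac1N\sum_{j=0}^{N-1}\gamma'(j/N)
&\geq\gamma(1)-\gamma(0)-\varepsilon\\
&\geq h(x,2t)-h(x,t)-3\varepsilon.
\end{split}
\end{equation}

\medskip
Now we define $f$. Fix $x\in\Real^n\setminus W$ and write $d=d(x)$. By
\eqref{values}, we have $U(x,t)\leq\frac13+\varepsilon<\frac12$ when $t\leq d/4$,
and $U(x,t)\geq\frac23-\varepsilon>\frac12$ when $t\geq2d$. When
$d/4\leq t\leq2d$,
$$
h(x,2t)-h(x,t)=\frac1{2t/d+3+d/t}\geq\frac1{11}=4\varepsilon;
$$
hence, by \eqref{slope},
\begin{equation}\label{pos}
TU(x,t)\geq\varepsilon,\quad\text{when $d/4\leq t\leq2d$}.
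\end{equation}
It follows that the equation $U(x,t)=\frac12$ has exactly one solution
$t=f(x)>0$, and that this solution satisfies \eqref{equiv}. The graph of $f$ is
the semialgebraic set $\{(x,t)\in H:x\notin W,\ U(x,t)=\frac12\}$. By
\eqref{pos} and the implicit function theorem, $f$ is $\mathcal C^\infty$. Thus
$f$ is a Nash function.

\medskip
It remains to check \eqref{deriv}. For a function $w$ on $H$, put
$w^*(x):=w(x,f(x))$. Let $\mathcal F$ consist of all $w^*$ with $w$ $t$-regular,
together with $b:=1/(TU)^*$. These are bounded Nash functions on
$\Real^n\setminus W$; for $b$ this follows from \eqref{pos}. Let $\mathcal A$ be
the algebra they generate. The identity $U^*=\frac12$ and the chain rule give,
for $i\in\{1,\dots,n\}$ and any $t$-regular $w$,
\begin{align*}
\partial_if&=-b\,(t\partial_iU)^*,\\
f\partial_i(w^*)&=(t\partial_iw)^*+(Tw)^*\,\partial_if,\\
f\partial_ib&=-b^2\,f\partial_i\big((TU)^*\big).
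\end{align*}
By Lemma \ref{leibniz}, the functions $t\partial_iU$, $t\partial_iw$, $Tw$ and
$TU$ are $t$-regular. So the three formulas show, one after another, that their
left-hand sides belong to $\mathcal A$. By Lemma \ref{crit}, applied with $r=f$,
the function $f$ is a scale; i.e. $|D^\alpha f|\leq C_\alpha f^{1-|\alpha|}$ for
each $\alpha\in\Nat^n$. In view of \eqref{equiv}, this gives \eqref{deriv}. \qed

\section{Two applications}

In \cite{KPV} the regularized distance is derived from an approximation theorem
for Lipschitz functions, which in turn rests on a partition of unity. We now
recover both as consequences. In this section $W$ is as in Theorem \ref{main},
$\varOmega:=\Real^n\setminus W$, and $f$ is the scale on $\varOmega$ constructed
above.

The first application is \cite[Theorem 1.3]{KPV}, here with a Nash function and
with estimates of all orders.

\begin{thm}\label{lipthm}
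Let $g:\Real^n\longrightarrow\Real$ be a semialgebraic Lipschitz function equal
to zero on $W$, and let $\kappa>0$. There exists an $f$-regular function $u$
such that $|u-g/f|\leq\kappa/2$ on $\varOmega$. The Nash function $F:=fu$
satisfies
$$
|F-g|\leq\kappa d\quad\text{and}\quad
|D^\alpha F|\leq C_\alpha d^{1-|\alpha|}\quad(\alpha\in\Nat^n)
$$
on $\varOmega$, with some constants $C_\alpha$.
\end{thm}

\begin{proof}
Let $\ell>0$ be a Lipschitz constant of $g$ and let $C$ be a bound for
$|\nabla f|$. Put $h:=g/f$. Since $|g|\leq\ell d$, we have $|h|\leq4\ell$. If
$x\in\varOmega$, $|v|<\frac12$ and $y:=x+f(x)v$, then $|y-x|<d(x)$, so the
segment $[x,y]$ lies in $\varOmega$. Hence
$$
|h(y)-h(x)|=\frac{\big|g(y)-g(x)-h(y)\big(f(y)-f(x)\big)\big|}{f(x)}
\leq(\ell+4\ell C)|v|,
$$
and Theorem \ref{approx} provides $u$. The estimates for $F$ follow from
\eqref{equiv}, \eqref{deriv} and the Leibniz formula.
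\end{proof}

Taking $g=d$, we see that the constants $\frac14$ and $2$ in Theorem \ref{main}
can be replaced by $1-\kappa$ and $1+\kappa$, for any $\kappa\in(0,1)$.

The second application is the partition of unity of \cite[Theorem 3.2]{KPV}.
Supports are taken in $\varOmega$.

\begin{thm}\label{partition}
Let $\varOmega=Z_1\cup\dots\cup Z_s$, where the sets $Z_i$ are non-empty and
semialgebraic. Let $p$ be a positive integer and let $\eta>0$. There exist
semialgebraic $\mathcal C^p$-functions $\omega_i:\varOmega\longrightarrow[0,1]$
with sum $1$, such that $d^{|\alpha|}D^\alpha\omega_i$ is bounded for
$|\alpha|\leq p$, and $d(x,Z_i)<\eta d(x)$ on the support of $\omega_i$.
\end{thm}

\begin{proof}
Put $\delta:=\eta/8$ and $g_i(x):=\max\{0,\eta d(x)-d(x,Z_i)\}$. By Theorem
\ref{lipthm}, there are $f$-regular functions $u_i$ with
$|u_i-g_i/f|\leq\delta$. Put
$$
\psi_i:=\big(\max\{0,u_i-2\delta\}\big)^{p+1}.
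$$
On the support of $\psi_i$ we have $u_i\geq2\delta$, hence $g_i>0$. On $Z_i$ we
have $g_i/f\geq4\delta$, hence $\psi_i\geq\delta^{p+1}$. Therefore
$\omega_i:=\psi_i/(\psi_1+\dots+\psi_s)$ is the composition of the mapping
$(u_1,\dots,u_s)$ with a function which is $\mathcal C^p$ near the compact
closure of its image. The chain rule and \eqref{equiv} give the estimates.
\end{proof}

\section{Final remarks}

The proof of Theorem \ref{approx} depends on the fact that the translates and
dilates of a polynomial span a finite-dimensional space. The method is therefore
specific to the semialgebraic category, which is also the setting of
\cite[Theorem 1.1]{KPV}. The stratification method of \cite{KPV} has the
advantage of giving the $\mathcal C^p$-versions of the approximation theorem for
Lipschitz functions and of the partition of unity in every o-minimal structure
on the real field. We do not obtain that extension here.

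\end{document}
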